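# THE DIMENSIONAL BRASCAMP–LIEB INEQUALITY FOR CONVEX MEASURES VIA TRIANGULAR FIELDS

Claude

*Autonomous unpublished manuscript*

The Brascamp–Lieb-type inequality of Bobkov and Ledoux for convex measures is proved, in full generality and with the same constants, by integration by parts on a box. The only auxiliary object is a triangular vector field, obtained by integrating in one variable at a time. No Brunn–Minkowski-type inequality, transport map or elliptic equation is used. The weighted Poincaré-type inequalities for the Cauchy distributions follow.

**1. Introduction.** The purpose of this note is to give an elementary proof of the main theorem of Bobkov and Ledoux [1], a variance inequality for convex probability measures on $\mathbb R^n$.

The model statement is the Gaussian Poincaré inequality, which bounds the variance of a function by the mean square of its gradient. Brascamp and Lieb [4] extended it to every probability measure $\mu$ with density $e^{-W}$ and positive definite Hessian $W''$, in the form

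$$
\operatorname{Var}_\mu(g)\le\int\langle W''^{-1}\nabla g,\nabla g\rangle\,d\mu. \tag{1.1}
$$

Heavy tails, such as those of the generalized Cauchy distributions $\nu_\beta$ with densities proportional to $(1+|x|^2)^{-\beta}$, call for Borell's larger class of convex measures [2]. Here the density is proportional to $V^{-\beta}$, where $V$ is positive and convex and $\beta\ge n$. Theorem 2.3 of [1] asserts that, for $\beta>n$ and $G=Vg$,

$$
(\beta+1)\operatorname{Var}_\mu(g)\le\int\frac{\langle V''^{-1}\nabla G,\nabla G\rangle}{V}\,d\mu+\frac{n}{\beta-n}\Big(\int g\,d\mu\Big)^2. \tag{1.2}
$$

This contains (1.1) as a limiting case, and it is the source of the weighted Poincaré-type inequality for $\nu_\beta$ in Section 3 of [1].

The known proofs each start from a substantial theorem. In [1], the Borell–Brascamp–Lieb inequality is linearized twice, with an infimum-convolution inequality as the intermediate step. Nguyen [12] shortened this route by differentiating the dimensional Prékopa theorem, which he showed to be equivalent to (1.2). He also gave a direct proof by Hörmander's $L^2$ method [6]. It requires a solution of the Neumann problem that is smooth up to the boundary, and it uses the curvature of that boundary. Related inequalities were obtained by Kolesnikov and Milman [10] from the Reilly formula, and by Thomas [13] from the Brenier map.

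Nguyen's $L^2$ proof is the closest to the one below, and we keep its duality scheme. In that scheme one represents the centered function as the weighted divergence of a vector field $X$. The elliptic equation arises because $X$ is taken to be a gradient. However, the symmetry of the Jacobian matrix $DX$ is needed only to ensure that

$$
\operatorname{tr}\big((DX)^2\big)\ge\frac1n(\operatorname{div}X)^2,
$$

and this holds equally when $DX$ is triangular. On a box, a triangular solution can be written down.

To be precise, let $B=I_1\times\dots\times I_n$ be a product of nondegenerate compact intervals. Call a smooth field $X=(X_1,\dots,X_n)$ on $B$ *triangular* if each $X_i$ depends only on $x_1,\dots,x_i$ and vanishes when $x_i$ is an endpoint of $I_i$.

LEMMA 1.1. *Let $p,q$ be smooth functions on $B$ with $p>0$ and $\int_Bq\,dx=0$. Then $\operatorname{div}(pX)=q$ for some triangular field $X$.*

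The lemma is an infinitesimal version of Knothe's construction [9], and inductions of this kind on a cube are classical (cf. Moser [11], Bourgain and Brezis [3]). The Knothe map itself has been applied to concentration and Poincaré-type inequalities, for instance in [5, 8], and the original proof of (1.1) is also an induction on the dimension. What appears to be new is the use of Lemma 1.1 in place of the Neumann problem. With this choice, all boundary terms vanish, and so do the off-diagonal derivative terms in Bochner's formula.

Section 2 contains the complete proof of Lemma 1.1 and of (1.2), including the endpoint $\beta=n$ for functions of mean zero. In Section 3 the result is applied to the Cauchy distributions.

**2. Dimensional Brascamp–Lieb inequality.** We begin with the construction of the field.

PROOF OF LEMMA 1.1. Write $I_n=[a,b]$. If $n=1$, take $X(x)=p(x)^{-1}\int_a^xq(s)\,ds$.

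If $n>1$, write $x=(y,t)$ with $t\in I_n$, and let $\bar p(y)$ and $\bar q(y)$ be the integrals of $p$ and $q$ with respect to $t$. By induction, $\operatorname{div}(\bar pY)=\bar q$ for some triangular field $Y=Y(y)$. Put $X=(Y,X_n)$, where

$$
X_n(y,t)=\frac1{p(y,t)}\int_a^t\big[q-\operatorname{div}_y(pY)\big](y,s)\,ds.
$$

Then $\operatorname{div}(pX)=q$. The integral vanishes at $t=a$, and at $t=b$ it equals $\bar q-\operatorname{div}(\bar pY)=0$. □

Next, let $p=e^{-W}$ be a smooth positive probability density on $B$, and write $\mathbb E$ for the corresponding expectation. Set

$$
\delta_if=f\,\partial_iW-\partial_if,\qquad \delta X=\sum_i\delta_iX_i=-\frac{\operatorname{div}(pX)}p.
$$

For triangular fields, integration by parts and Bochner's formula take the following form.

LEMMA 2.1. *If $X$ is triangular and $f$ is smooth on $B$, then*

$$
\mathbb E\,f\,\delta X=\mathbb E\langle\nabla f,X\rangle, \tag{2.1}
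$$

$$
\mathbb E(\delta X)^2=\mathbb E\langle W''X,X\rangle+\mathbb E\sum_i(\partial_iX_i)^2. \tag{2.2}
$$

PROOF. Integration by parts in $x_i$ gives $\mathbb E\,f\,\delta_ih=\mathbb E\,h\,\partial_if$ whenever $fh$ vanishes for $x_i\in\partial I_i$. This proves (2.1). Since $\partial_j\delta_ih=h\,\partial_{ij}W+\delta_i\partial_jh$, it also gives

$$
\mathbb E(\delta_iX_i)(\delta_jX_j)=\mathbb E\,X_j\,\partial_j\delta_iX_i=\mathbb E\,X_iX_j\,\partial_{ij}W+\mathbb E\,X_j\,\delta_i\partial_jX_i.
$$

By symmetry we may assume $i\le j$. If $i<j$, the last term is zero because $\partial_jX_i=0$. If $i=j$, one more integration by parts turns it into $\mathbb E(\partial_iX_i)^2$. Summing over all $i,j$ yields (2.2). □

From now on, $\Omega\subset\mathbb R^n$ is open and convex, and $V$ is a positive $C^2$ function on $\Omega$ with $V''$ positive definite. We assume that $Z=\int_\Omega V^{-\beta}dx$ is finite and let $\mu$ be the probability measure with density $V^{-\beta}/Z$.

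THEOREM 2.2 (Bobkov–Ledoux). *Let $\beta>n$. If $g\in L^2(\mu)$ is locally Lipschitz on $\Omega$ and $G=Vg$, then*

$$
(\beta+1)\operatorname{Var}_\mu(g)\le\int\frac{\langle V''^{-1}\nabla G,\nabla G\rangle}{V}\,d\mu+\frac{n}{\beta-n}\Big(\int g\,d\mu\Big)^2. \tag{2.3}
$$

PROOF. *The case of a box.* Suppose first that $\mu$ lives on a box $B$, that $V$ and $g$ are smooth on $B$, and that $V>0$ and $V''>0$ there. Let $m$ and $\sigma^2$ be the mean and the variance of $g$. By Lemma 1.1, there is a triangular field with $\delta X=\beta(g-m)$. Put

$$
u=\frac{\operatorname{div}X}{\beta},\qquad v=\frac{\langle\nabla V,X\rangle}{V}.
$$

Here $W=\beta\log V+\log Z$, so that $\delta X=\beta(v-u)$, and therefore

$$
v-g=u-m. \tag{2.4}
$$

Since $\nabla G=V\nabla g+g\nabla V$, identity (2.1) gives

$$
\mathbb E\frac{\langle\nabla G,X\rangle}V=\beta\sigma^2+\mathbb E\,gv. \tag{2.5}
$$

Moreover, $\langle W''X,X\rangle=\beta\langle V''X,X\rangle/V-\beta v^2$, and $\sum_i(\partial_iX_i)^2\ge\beta^2u^2/n$ by the Cauchy–Schwarz inequality. Thus (2.2), divided by $\beta$, gives

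$$
\mathbb E\frac{\langle V''X,X\rangle}V\le\beta\sigma^2+\mathbb Ev^2-\frac\beta n\,\mathbb Eu^2. \tag{2.6}
$$

Now use the pointwise bound $\langle V''^{-1}\nabla G,\nabla G\rangle\ge2\langle\nabla G,X\rangle-\langle V''X,X\rangle$, and note that $2gv-v^2=g^2-(u-m)^2$ by (2.4). From (2.5) and (2.6),

$$
\begin{aligned}
\mathbb E\frac{\langle V''^{-1}\nabla G,\nabla G\rangle}V
&\ge\beta\sigma^2+\mathbb E(2gv-v^2)+\frac\beta n\,\mathbb Eu^2\\
&=(\beta+1)\sigma^2+\mathbb E\Big[\frac{\beta-n}n\,u^2+2mu\Big]\\
&\ge(\beta+1)\sigma^2-\frac n{\beta-n}\,m^2.
\end{aligned}
$$

This is (2.3) on $B$. It remains true if $V$ is only $C^2$ and $G$ only Lipschitz near $B$. Indeed, the mollifications of $V$ converge in $C^2(B)$, while those of $G$ converge uniformly, with gradients converging boundedly almost everywhere.

*The general case.* Let $K\subset\Omega$ be compact and convex with nonempty interior, and let $B\supset K$ be a box. We confine the measure to $K$ by making the potential large outside it. With $h_K(\theta)=\max_{y\in K}\langle y,\theta\rangle$, define

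$$
\psi(x)=\int_{S^{n-1}}\big(\langle x,\theta\rangle-h_K(\theta)\big)_+^3\,d\theta.
$$

This function is $C^2$, with $\psi''(x)=6\int(\langle x,\theta\rangle-h_K(\theta))_+\,\theta\otimes\theta\,d\theta$. Both $\psi$ and $\psi''$ vanish on $K$. If $x\notin K$, then by convexity of $K$ we have $\langle x,\theta\rangle>h_K(\theta)$ on a nonempty open subset of the sphere, so that $\psi(x)>0$ and $\psi''(x)>0$.

Choose $\chi\in C_c^\infty(\Omega)$ equal to $1$ on an open set $U\supset K$, and define on $\mathbb R^n$

$$
V_k=\chi V+k\psi,\qquad H=\chi G.
$$

For all large $k$, we have $V_k>0$ and $V_k''>0$ on $B$. This is clear on $U$, and on the compact set $B\setminus U$ both $\psi$ and $\psi''$ are uniformly positive. The first part of the proof therefore applies to the potential $V_k$ and the function $H/V_k$. The resulting inequality involves only the four integrals

$$
\int_BH^jV_k^{-\beta-j}\,dx\quad(j=0,1,2),\qquad\int_B\langle V_k''^{-1}\nabla H,\nabla H\rangle V_k^{-\beta-1}\,dx.
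$$

On $K$, the integrands coincide with those formed from $V$ and $G$. On $B\setminus K$, they tend boundedly to zero, since $V_k$ increases to infinity and $V_k''^{-1}$ decreases. Hence (2.3) holds for the normalized restriction of $\mu$ to $K$.

Finally, let $K$ increase to $\Omega$. The mean and the variance converge because $g\in L^2(\mu)$, and the gradient term converges by monotone convergence. □

For functions of mean zero, the last term of (2.3) disappears and the endpoint $\beta=n$ is allowed. This is inequality (1.12) of [1].

COROLLARY 2.3. *Let $\beta\ge n$. If $g\in L^2(\mu)$ is locally Lipschitz with mean zero and $G=Vg$, then*

$$
(\beta+1)\int g^2\,d\mu\le\int\frac{\langle V''^{-1}\nabla G,\nabla G\rangle}V\,d\mu. \tag{2.7}
$$

PROOF. Only $\beta=n$ needs an argument. For $K$ as above and $\gamma\ge n$, put $c_\gamma=\int_KgV^{-\gamma}dx\big/\int_KV^{-\gamma-1}dx$. Apply (2.3) on $K$, with exponent $\gamma>n$, to the function $g-c_\gamma/V$, which has mean zero. This changes $G$ only by a constant. Letting $\gamma\downarrow n$, we get

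$$
(n+1)\int_K\Big(g-\frac{c_n}V\Big)^2d\mu\le\int_K\frac{\langle V''^{-1}\nabla G,\nabla G\rangle}V\,d\mu.
$$

As $K$ increases to $\Omega$, the numerator of $c_n$ tends to zero while its denominator increases. Thus $c_n\to0$, and Fatou's lemma gives (2.7). □

**3. The Cauchy family.** For completeness, we recover Theorem 3.1 and Corollary 3.2 of [1], essentially as they are deduced there. Take $\Omega=\mathbb R^n$ and $V(x)=1+|x|^2$, so that $\mu=\nu_\beta$ and $V''=2\operatorname{Id}$.

THEOREM 3.1. *Let $\beta\ge n$ and $\beta>1$. Every bounded smooth function $g$ on $\mathbb R^n$ satisfies*

$$
\operatorname{Var}_{\nu_\beta}(g)\le\frac{C_\beta}{2(\beta-1)}\int|\nabla g(x)|^2(1+|x|^2)\,d\nu_\beta(x), \tag{3.1}
$$

*where $C_\beta=(\sqrt{\beta+1}+\sqrt2)^2/(\beta-1)$.*

PROOF. We may assume that $g$ has mean zero. Since $\nabla G=V\nabla g+2gx$ and $|x|\le\sqrt V$, inequality (2.7) and the triangle inequality in $L^2(\nu_\beta)$ give

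$$
\sqrt{2(\beta+1)}\,\|g\|_2\le\big\|V^{-1/2}\nabla G\big\|_2\le\big\|V^{1/2}\nabla g\big\|_2+2\|g\|_2.
$$

This is (3.1), because $(\sqrt{2(\beta+1)}-2)^{-2}=C_\beta/(2(\beta-1))$. □

COROLLARY 3.2. *Let $\beta\ge n+1$. Every bounded smooth function $f$ on $\mathbb R^n$ satisfies*

$$
\inf_{c\in\mathbb R}\int\frac{|f(x)-c|^2}{1+|x|^2}\,d\nu_\beta(x)\le\frac1{2\beta}\int|\nabla f|^2\,d\nu_\beta. \tag{3.2}
$$

PROOF. With $c=\int f\,d\nu_\beta$, the function $g=(f-c)/V$ has mean zero under $\nu_{\beta-1}$. For this measure, (2.7) reads

$$
\beta\int(f-c)^2V^{-\beta-1}dx\le\frac12\int|\nabla f|^2V^{-\beta}dx,
$$

which gives (3.2). □

The constant in (3.1) is the one found in [1]. For the optimal constants, see Nguyen [12] and Huguet [7].
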